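\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\mpar}[1]{\par\medskip\noindent\textbf{#1.}\quad}

\title{Trading Error for Size in $k$-Regret Minimizing Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k,\epsilon)$-regret set of a set $P$ of $n$ points in $\R^d$ contains, for every linear preference, a point whose score is at least $1-\epsilon$ times the $k$-th best score in $P$. Agarwal, Kumar, Sintos and Suri proved that finding a smallest such set is $\NP$-complete for $k\ge2$ and $d\ge3$. They also gave an algorithm that loses a factor $2$ in the error and a logarithmic factor in the size.

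We determine, up to a factor $\log\log n$, the whole trade-off between the error factor $\alpha$ and the size factor $\beta$, for all fixed $k\ge2$ and $d\ge12$. Every polynomial-time algorithm needs $\alpha\beta=\Omega(\log n/\log\log n)$, unless $\NP$ has randomized $n^{O(\log\log n)}$-time algorithms. It also needs $\beta\ge k-1$, whatever $\alpha$ is, unless $\mathrm{P}=\NP$. Conversely, in every fixed dimension and for every $\alpha\ge1$, we achieve $\beta=O(k+(\log n)/\alpha)$ in deterministic polynomial time.
\end{abstract}

\section{Introduction}

A database with several numerical attributes rarely has one best item, because different users weigh the attributes differently. Regret minimization~\cite{NSLLX} answers all users at once with a short list that contains a nearly best item for each of them. In the version of Chester et al.~\cite{CTVW}, the list only has to compete with each user's $k$-th best item.

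Agarwal et al.~\cite{AKSS} proved that this problem is $\NP$-complete for $k\ge2$ and $d\ge3$, and Cao et al.~\cite{Cao} proved $\NP$-hardness for $k=1$ as well. These results concern exact solutions. The approximation algorithm of~\cite{AKSS} doubles the permitted error, and for $d\ge4$ it also loses a logarithmic factor in the size. This leaves two questions. Is the logarithm necessary once the error may be relaxed? If so, how much error buys it back? We show that for $k\ge2$ the two losses are exchanged at an essentially linear rate, until the size factor reaches $\Theta(k)$.

\mpar{The model}
Let $P$ be a set of $n$ points in $\R^d$ with nonnegative rational coordinates. For a preference $u\in\R^d_{\ge0}$, the score of $p$ is $\langle u,p\rangle$, and $\omega_k(u)$ is the $k$-th largest score in $P$. The \emph{regret ratio} of $Q\subseteq P$ is
\[
\ell_k(Q)=\sup_{u:\ \omega_k(u)>0}\ \max\Bigl\{0,\ 1-\frac{\max_{q\in Q}\langle u,q\rangle}{\omega_k(u)}\Bigr\}.
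\]
The regret minimizing set (RMS) problem has two forms. The \emph{min-size} form asks for $s(\epsilon)$, the least size of a set with $\ell_k(Q)\le\epsilon$. The \emph{min-error} form asks for $\ell(r)$, the least regret ratio of a set of at most $r$ points. An \emph{$(\alpha,\beta)$-approximation} is a polynomial-time algorithm that, given $P$ and $\epsilon$, returns $Q$ with
\[
\ell_k(Q)\le\alpha\epsilon\qquad\text{and}\qquad |Q|\le\beta\, s(\epsilon).
\]
The factors $\alpha,\beta\ge1$ may be nondecreasing, efficiently computable functions of $n$. The dimension is always fixed. Hardness extends to higher dimensions by appending zero coordinates. We write $[m]=\{1,\dots,m\}$.

\mpar{Our results}

\medskip
(I) There is a constant $c>0$ such that, for all fixed $k\ge2$ and $d\ge12$, there is no $(\alpha,\beta)$-approximation with
\[
\alpha\beta\le c\,\frac{\log n}{\log\log n},
\]
unless $\NP\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$ (Theorem~\ref{thm:main}). In particular, the size guarantee of~\cite{AKSS} is optimal up to a factor $O(\log\log n)$, already for $k=2$.

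\medskip
(II) For all fixed $k\ge3$, $d\ge7$ and $\delta>0$, an $(\alpha,k-1-\delta)$-approximation is $\NP$-hard for every $\alpha$ (Theorem~\ref{thm:zero}). This holds at $\epsilon=0$, where the factor $k$ is achievable.

\medskip
(III) For every fixed $d$ and all $k,\alpha\ge1$, there is a deterministic $(\alpha,\beta)$-approximation with
\[
\beta=O\Bigl(k+\frac{\log(2s(\epsilon))}{\alpha}\Bigr)
\]
(Theorem~\ref{thm:alg}). For the min-error form it gives $O(kr)$ points with regret ratio $O(\log 2r)\cdot\ell(r)$.

\medskip
By (II) the first term in (III) is necessary, and by (I) the second is necessary up to a factor $\log\log n$.

\section{RMS is Hard to Approximate}

We first show how to turn a system of affine cost functions into an RMS instance. We then build two hard covering problems for rectangles, and derive (II) and (I) from them.

\subsection{From Costs to Regret}

A \emph{cost system} in $\R^D$ consists of a finite set of rational points, called \emph{sites}, a threshold $\theta\ge1$, and a finite set of nonconstant rational affine functions, called \emph{objects}, that are nonnegative on the sites. An object $f$ \emph{serves} a site $z$ if $f(z)<\theta$. Let $\tau$ be the least number of objects that together serve all sites. The system has \emph{margin} $\Gamma>0$ if at every site at least $k$ objects have value at most $\theta-\Gamma$.

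A regret set must work for all preferences, so we also have to consider mixtures of sites. A set $Q_0$ of objects is \emph{$\rho$-safe} if the following holds. For every probability distribution $\nu$ on the sites and all distinct objects $f_1,\dots,f_k$ with $\max_i\Ex_\nu f_i\le\theta+1$, either
\begin{enumerate}[(i)]
\item some $f_i$ belongs to $Q_0$, or
\item some $f\in Q_0\cup\{\theta\}$ satisfies $\Ex_\nu f\le\max_i\Ex_\nu f_i+\rho$.
\end{enumerate}
Here $\theta$ also denotes the constant function. If (i) always holds, $Q_0$ is \emph{perfectly safe}.

\begin{lemma}\label{lem:real}
Given a cost system in $\R^D$ with margin $\Gamma$, where $D$ is fixed, one can compute in polynomial time a set $P\subset\R^{D+3}_{\ge0}$, an integer $X\ge1$ and a rational $\epsilon_0>0$ with the following properties.
\begin{enumerate}[(a)]
\item Every $Q\subseteq P$ with $|Q|<X\tau$ has $\ell_k(Q)\ge\frac23\Gamma\epsilon_0$.
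\item If $Q_0$ is $\rho$-safe, then some $Q\subseteq P$ with $|Q|\le X(|Q_0|+3)$ has $\ell_k(Q)\le(2\rho+1)\epsilon_0$. If $Q_0$ is perfectly safe, then $\ell_k(Q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Helper points will take care of all preferences that do not come from mixtures of sites. There are many helpers, so we let many copies of the system share them.

Describe the convex hull of the sites by $X-1$ affine inequalities $h(y)\ge0$. Since $D$ is fixed, $X$ is polynomial. We work in $\R^{D+2}$, with points $x=(y,j_1,j_2)$. For $c\in\frac12\mathbb{Z}\cap[1,X]$ put $q_c(x)=j_2-2cj_1+c^2$. Then
\begin{equation}\label{eq:q}
q_c+q_{c'}=2q_{(c+c')/2}+\tfrac12(c-c')^2 .
\end{equation}
Let $\mathcal H$ consist of the functions $h$, the functions $q_c$ and the zero function, so that $|\mathcal H|\le3X$. Let $C$ be the polyhedron on which all of them are nonnegative. It contains the \emph{test points} $(z,c,c^2)$, where $z$ is a site and $c\in[X]$. Fix a simplex with vertices $b_1,\dots,b_{D+3}$ that contains the test points.

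The $c$-th \emph{copy} of an object $f$, for $c\in[X]$, is the function $f(y)+4(\theta+2)q_c(x)$. The \emph{helpers} are the functions $\theta+Mh$ with $h\in\mathcal H$, where $M$ is chosen as follows. Let $B$ bound the absolute values of all copies on the simplex. By Hoffman's bound~\cite{Hof}, the distance from a point to $C$ is at most its largest constraint violation times a constant of polynomial bit length. So there is an $M$ of polynomial bit length with this property: if $h(x)\ge-(\theta+B)/M$ for all $h\in\mathcal H$, then there is $x'\in C$ such that the values of each copy at $x$ and $x'$ differ by at most $1/4$.

Choose $\epsilon_0$ so that $\epsilon_0|F(b_i)|\le1/2$ for every copy or helper $F$ and every $i$. Let $P$ consist of the points
\[
p_F=\bigl(1-\epsilon_0F(b_1),\dots,1-\epsilon_0F(b_{D+3})\bigr).
\]
A preference $u$, scaled so that $\sum u_i=1$, corresponds to the point $x=\sum u_ib_i$ of the simplex. The score of $p_F$ is $1-\epsilon_0F(x)\in[\frac12,\frac32]$. We identify $F$ with $p_F$.

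(a) For some $c$, the set $Q$ contains fewer than $\tau$ copies with index $c$. The corresponding objects leave some site $z$ unserved. At $(z,c,c^2)$ every member of $Q$ has value at least $\theta$, whereas $k$ members of $P$ have value at most $\theta-\Gamma$. The regret is therefore at least $\frac23\Gamma\epsilon_0$.

(b) Let $Q$ consist of the helpers and all copies of the objects in $Q_0$. Fix $x$ in the simplex, and let $F_1,\dots,F_k$ be $k$ functions with the smallest values at $x$. If one of them is a helper, the regret is $0$. Otherwise $-B\le F_i(x)\le\theta+Mh(x)$ for all $i$ and all $h\in\mathcal H$. So a point $x'=(y',j_1',j_2')\in C$ as above exists. Taking $h=0$ shows that $F_i(x')\le\theta+1$.

Write $y'$ as the mean of a distribution $\nu$ on the sites. The $c$-th copy of $f$ has value $\Ex_\nu f+4(\theta+2)q_c(x')$ at $x'$, and both terms are nonnegative. By~\eqref{eq:q}, of two copies with different indices, one has value at least $\theta+2$. Hence $F_1,\dots,F_k$ are copies of distinct objects $f_1,\dots,f_k$ with a common index $c$, and $\Ex_\nu f_i\le\theta+1$.

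In case (i), some $F_i$ lies in $Q$ and the regret is $0$. In case (ii), the $c$-th copy of $f$, or the helper $\theta$, exceeds $\max_iF_i$ by at most $\rho$ at $x'$. It therefore does so by at most $\rho+\frac12$ at $x$, and the regret is at most $(2\rho+1)\epsilon_0$.
\end{proof}

\subsection{Covering Points by Rectangles}

We use the rectangles of Pach and Tardos~\cite{PT}. Let $Z$ be a product of finite alphabets, viewed as a set of strings. For a position $t$ and a string $z\in Z$, let
\[
R(t,z)=\{(x,y)\in Z\times Z:\ x_{\le t}=z_{\le t},\ y_{\ge t}=z_{\ge t}\}.
\]
Order the first factor lexicographically from the left and the second from the right. Then $Z\times Z$ becomes the grid $[|Z|]^2$, and $R(t,z)$ becomes an axis-parallel rectangle. We call $t$ its \emph{level}. Rectangles of the same level are disjoint. A point $(x,y)$ lies in a rectangle of level $t$ if and only if $x_t=y_t$, and that rectangle is $R(t,(x_{\le t},y_{>t}))$.

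For a set $E$ of grid points and a set $\Rect$ of such rectangles, let $\tau(E,\Rect)$ be the least number of rectangles of $\Rect$ that cover $E$.

Given $\Lambda>1$, the \emph{penalty} of a rectangle $R=[x_1,x_2]\times[y_1,y_2]$ at a grid point $e=(x,y)$ is
\begin{equation}\label{eq:G}
G_R(e)=\tfrac14\bigl(\Lambda^{x_1-x}+\Lambda^{x-x_2}+\Lambda^{y_1-y}+\Lambda^{y-y_2}\bigr).
\end{equation}
It is a linear function of $\phi(e)=(\Lambda^{-x},\Lambda^x,\Lambda^{-y},\Lambda^y)$. It is at most $1$ if $e\in R$, at least $\Lambda/4$ if $e\notin R$, and always between $0$ and $\Lambda^{|Z|}$.

\mpar{Points of depth $k$}
The first construction preserves the vertex cover number $\tau(H)$ of a hypergraph. Its proof is a potential argument in the spirit of~\cite{PT}.

\begin{lemma}\label{lem:depth}
Let $H$ be a $k$-uniform hypergraph, $k\ge2$, with $h$ vertices and maximum degree $\Delta$, and let $L\ge1$. In time $h^{O(L)}$ one can compute $(E,\Rect)$ such that every point of $E$ lies in exactly $k$ rectangles and
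\[
\bigl(1-2k^2\Delta/L\bigr)N\tau(H)\le\tau(E,\Rect)\le N\tau(H),\qquad\text{where } N=L(2h)^L/h .
\]
\end{lemma}

\begin{proof}
Identify the vertices with $\mathbb{Z}_h$. Let $Z=(\mathbb{Z}_{2h})^L$, and let $\Rect$ contain all rectangles $R(t,z)$. The \emph{color} of $z$, and of $R(t,z)$, is $\sum_iz_i\bmod h$. Let $E$ be the set of points that lie in exactly $k$ rectangles whose colors form an edge of $H$, and in no other rectangle. Each color has $N$ rectangles, which gives the upper bound.

Let $S\subseteq\Rect$ cover $E$. A \emph{$t$-fiber} is a set of $2h$ strings that agree outside position $t$. It contains two strings of each color, and there are $N/2$ fibers in all. For a $t$-fiber $F$, let $S_F$ be the set of colors for which both strings $z\in F$ of that color have $R(t,z)\in S$. Then $\sum_F|S_F|\le|S|/2$.

We claim that each edge $e=\{v_1,\dots,v_k\}$ is disjoint from $S_F$ for at most $k^2N/L$ fibers $F$. Let $Z_e$ be the set of strings with color in $e$, so that $|Z_e|=kN/L$. A \emph{walk} is a sequence $z^0,\dots,z^t$ in $Z_e$ in which $z^i$ and $z^{i-1}$ agree outside position $i$. Step $i$ is a \emph{stop} if $z^i=z^{i-1}$. A walk is \emph{legal} if it has at most $k$ stops and, whenever step $i$ is its $j$-th stop, $z^i$ has color $v_j$ and $R(i,z^i)\notin S$.

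No legal walk has $k$ stops. Otherwise we could extend it to length $L$ without further stops, and $(z^L,z^0)$ would be an uncovered point of $E$. Let $V_t(z)<k$ be the largest number of stops in a legal walk of length $t$ that ends at $z$.

A $t$-fiber $F$ meets $Z_e$ in $2k\ge4$ strings, and $V_t(z)\ge V_{t-1}(z')$ for any two distinct ones. So the sum of $V_t$ over $F\cap Z_e$ is at least the sum of $V_{t-1}$, and it is strictly larger unless $V_{t-1}$ is constant there. Suppose that $V_{t-1}$ equals a constant $j$ there and that $e\cap S_F=\emptyset$. Then a further stop is legal at some string of color $v_{j+1}$, so the sum again increases. Since $\sum_zV_L(z)\le k|Z_e|$, the claim follows.

Adding to $S_F$ one vertex of each edge that it misses gives a vertex cover. Sum over all fibers, and use that $H$ has at most $\Delta\tau(H)$ edges:
\[
\frac N2\,\tau(H)\le\frac{|S|}2+\Delta\tau(H)\,\frac{k^2N}{L}.\qedhere
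\]
\end{proof}

\mpar{A nearly logarithmic gap}
The second construction starts from label cover. We use the following form of the PCP and parallel repetition theorems~\cite{Raz,Fei}. Given a 3SAT formula of size $n_0$ and $\gamma\in(0,\frac12)$, one can build in time $n_0^{O(\log(1/\gamma))}$ a biregular bipartite graph on $U\cup V$, label sets $\Sigma,\Sigma'$ of size $\gamma^{-O(1)}$, and a map $\pi_{uv}:\Sigma\to\Sigma'$ for every edge. A labeling $a$ satisfies the edge $uv$ if $\pi_{uv}(a_u)=a_v$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than a $\gamma$ fraction of them.

\begin{lemma}\label{lem:gap}
Let $g\ge2$ be an integer. From a 3SAT formula of size $n_0$, a randomized algorithm computes $(E,\Rect)$ and an integer $\tau_0$, in time $|Z|^{O(1)}=n_0^{O(\log g)}2^{O(g\log g)}$, such that the following holds. If the formula is satisfiable, then $\tau(E,\Rect)\le\tau_0$. Otherwise $\tau(E,\Rect)>g\tau_0$ with probability at least $0.99$.
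\end{lemma}

\begin{proof}
Let $B=16g$ and take the label cover instance with $\gamma=1/(64B^2)$. Let $J=\lceil2\log_2|\Sigma|\rceil=O(\log g)$ and $L=JB$. Split $[L]$ into $J$ blocks of size $B$. For each label $a\in\Sigma$, form a set $T_a\subseteq[L]$ by choosing one position from each block, uniformly and independently. For $I\subseteq[L]$ define the list $M(I)=\{a:T_a\subseteq I\}$.

If $|I|\le L/2$, then $\Pr[T_a\subseteq I]\le2^{-J}$ by the inequality of arithmetic and geometric means. So, except with probability $2^L|\Sigma|^{4B}2^{-4BJ}\le2^{-L}$,
\begin{equation}\label{eq:list}
|M(I)|<4B\quad\text{for all } I \text{ with } |I|\le L/2 .
\end{equation}

Let $Z=\{0,1\}^L\times U\times\{0,1\}^L$. We index the bit positions of each half by $[L]$. Let $\Rect$ consist of the rectangles $R(t,z)$ in which $t$ is a bit position. For a point $(x,y)$, let $u$ and $u'$ be the middle symbols of $y$ and $x$, respectively. Let $I$ and $I'$ be the sets of positions in the left and right halves at which $x$ and $y$ differ. Put $(x,y)$ in $E$ if $u$ and $u'$ have a common neighbor $v$ with
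\begin{equation}\label{eq:disj}
\pi_{uv}(M(I))\cap\pi_{u'v}(M(I'))=\emptyset .
\end{equation}
Set $\tau_0=2J|Z|$.

Suppose that a labeling $a$ satisfies all edges. For each string $z$, with middle symbol $u$, choose $R(t,z)$ for the positions $t\in T_{a_u}$ of both halves. This gives $\tau_0$ rectangles. For a point of $E$, condition~\eqref{eq:disj} implies that $a_u\notin M(I)$ or $a_{u'}\notin M(I')$. In the first case $x_t=y_t$ at some left position $t\in T_{a_u}$. The string $(x_{\le t},y_{>t})$ has middle symbol $u$, so the point is covered. The second case is symmetric.

Now suppose that the formula is unsatisfiable and that~\eqref{eq:list} holds. Let $S\subseteq\Rect$ with $|S|\le g\tau_0$. For a bit position $t$, let $z^{\oplus t}$ be $z$ with that bit flipped. Define $\iota_t(z)=z^{\oplus t}$ if $R(t,z)$ or $R(t,z^{\oplus t})$ lies in $S$, and $\iota_t(z)=z$ otherwise. This is an involution of $Z$. It moves at most two strings for each rectangle of level $t$ in $S$.

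Choose $v\in V$, two neighbors $u,u'$ of $v$, and $\kappa=(\kappa_1,\kappa_2)\in\{0,1\}^L\times\{0,1\}^L$, uniformly and independently. Obtain $y$ from $(\kappa_1,u,\kappa_2)$ by applying $\iota_t$ at the left positions, from right to left. Obtain $x$ from $(\kappa_1,u',\kappa_2)$ by applying $\iota_t$ at the right positions, from left to right. If $x_t=y_t$ at a bit position $t$, then $\iota_t$ was applied to the string $(x_{\le t},y_{>t})$ and left it fixed. Hence no rectangle of $S$ contains $(x,y)$. It remains to show that $(x,y)\in E$ with positive probability.

Each $\iota_t$ is applied to a uniformly distributed string, so
\[
\Ex\bigl[|I|+|I'|\bigr]\le2|S|/|Z|\le4gJ=L/4 .
\]
By Markov's inequality and~\eqref{eq:list}, with probability at least $1/2$ both lists $M(I)$ and $M(I')$ have fewer than $4B$ labels.

Fix $\kappa$. Then $M(I)$ depends only on $u$, and $M(I')$ only on $u'$. Let $p$ be the probability, given $\kappa$, that both lists have fewer than $4B$ labels and~\eqref{eq:disj} fails. Label each $u$ by a random member of its list $M(I)$. Label each $v$ by choosing a random neighbor $u'$ and projecting a random member of its list $M(I')$. Use an arbitrary label when a list is empty. In expectation this satisfies at least a $p/(4B)^2$ fraction of the edges, so $p\le(4B)^2\gamma=1/4$. Therefore~\eqref{eq:disj} holds with probability at least $1/4$.
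\end{proof}

\subsection{Hardness for Zero Regret}

For all $k\ge3$ and $\delta>0$ there is a $\Delta$ such that, given a $k$-uniform hypergraph $H$ of maximum degree at most $\Delta$ and an integer $t$, it is $\NP$-hard to distinguish $\tau(H)\le t$ from $\tau(H)>(k-1-\delta)t$. This is the theorem of Dinur, Guruswami, Khot and Regev~\cite{DGKR}; see~\cite{GL} for the bounded-degree formulation.

Apply Lemma~\ref{lem:depth} to $H$ with a large constant $L$, and let $\Lambda=16k$. Consider the cost system in $\R^4$ with sites $\phi(e)$ for $e\in E$, objects $G_R$ for $R\in\Rect$, and threshold $\theta=2$. Serving is the same as covering, and the system has margin $1$.

Every cover is perfectly safe. Indeed, suppose that $k$ objects each have expected value at most $3$ under some distribution. Then at some site $\phi(e)$ their sum is at most $3k<\Lambda/4$, so all $k$ rectangles contain $e$. These are the only rectangles that contain $e$, so the cover includes one of them.

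Now apply Lemma~\ref{lem:real}. If $\tau(H)\le t$, then some set of at most $X(Nt+3)$ points has regret ratio $0$. If $\tau(H)>(k-1-\delta)t$, then every set of at most $X(1-2k^2\Delta/L)N(k-1-\delta)t$ points has regret ratio at least $\frac23\epsilon_0$. Since $N\ge L$, the quotient of the two sizes tends to $k-1-\delta$ as $L$ grows. Renaming $\delta$, we obtain the following.

\begin{theorem}\label{thm:zero}
Fix $k\ge3$, $d\ge7$ and $\delta\in(0,1)$. Given $P\subset\R^d_{\ge0}$ and $r$, it is $\NP$-hard to distinguish $\ell(r)=0$ from $\ell((k-1-\delta)r)>0$. Hence, unless $\mathrm P=\NP$, there is no $(\alpha,k-1-\delta)$-approximation for any $\alpha$.
\end{theorem}

If $\epsilon$ is required to be positive, take $\epsilon=\epsilon_0/(2\alpha)$.

The bound is nearly tight. By continuity, $\ell_k(Q)=0$ if and only if $Q$ meets the set of top $k$ points of every preference without ties. There are polynomially many such sets. The union of a maximal disjoint family of them has regret ratio $0$ and size at most $k\,s(0)$.

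\subsection{Hardness of the Trade-off}

When $k=2$, a single object may be far better than all others at a mixture of sites without causing any regret. Only pairs of objects matter. We will arrange that two objects can both be cheap only at mixtures that are concentrated on one site. We then stack $m$ layers of objects, each slightly more expensive but far more tolerant than the one before, so that the pairs in one layer are handled by the next. A good solution pays for a cover in each of the $m$ layers. A solution that misses a site loses about $m$ units of error.

\mpar{Construction}
Let $k\ge2$ and $m\ge3$, and take $(E,\Rect,\tau_0)$ from Lemma~\ref{lem:gap}. We may assume that every point of $E$ lies in some rectangle, since otherwise the formula is known to be unsatisfiable. There are $2L$ levels. Let $T=2Lm$, and number the pairs (level, $i$) with $i\in[m]$ by $1,\dots,T$. Write $t(R,i)$ for the number given to the level of $R$ and the \emph{layer} $i$. Put
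\[
q=6m|\Rect||E|,\quad W=Tq,\quad \theta=m+2,\quad \Lambda=8(\theta+2),\quad K=2(\theta+1)\bigl(4W^2+\Lambda^{|Z|}\bigr).
\]

For each $(\lambda,\xi)\in[q]\times[W]$ choose a point $e(\lambda,\xi)\in E$, uniformly and independently. Create the site
\[
\bigl(\lambda,\ \xi,\ \lambda^2,\ \lambda\xi,\ \xi^2,\ \phi(e(\lambda,\xi))\bigr)\in\R^9 ,
\]
which we also call $(\lambda,\xi)$. For each \emph{triple} $(R,i,\zeta)$, where $R\in\Rect$, $i\in[m]$ and $\zeta$ is an integer in $(-W,W]$, define
\[
f_{R,i,\zeta}(\lambda,\xi)=i+K^{m+1-i}\bigl(\xi-t(R,i)\lambda-\zeta\bigr)^2+G_R(e(\lambda,\xi)).
\]
This is an affine function on $\R^9$. The \emph{line} of the triple is $\xi=t(R,i)\lambda+\zeta$. To treat all $k$ at once we replicate, as in~\cite{AKSS}: each triple contributes the $k-1$ objects $f_{R,i,\zeta}+j/k$, for $0\le j\le k-2$.

An object serves $(\lambda,\xi)$ if and only if its line passes through $(\lambda,\xi)$ and its rectangle contains $e(\lambda,\xi)$. At every site, layers $1$ and $2$ supply at least $2(k-1)\ge k$ objects of value at most $4$. So the system has margin $m-2$.

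\begin{lemma}\label{lem:yes}
If $\tau(E,\Rect)\le\tau_0$, then there is a $3$-safe set of at most $2Wm\tau_0$ objects.
\end{lemma}

\begin{proof}
Fix a cover of size at most $\tau_0$. Let $Q_0$ consist of the objects $f_{R,i,\zeta}$ with $R$ in the cover. Consider $k$ distinct objects with expected value at most $\theta+1$ under a distribution $\nu$. Two of them come from different triples. Let $i$ be the larger of the layers of these two. One of them has expected value at least $i$, so it suffices to find $f\in Q_0\cup\{\theta\}$ with $\Ex_\nu f\le i+3$. If $i=m$, take $f=\theta$. Assume that $i<m$.

The two triples have different lines. Otherwise their rectangles would be distinct and of the same level, hence disjoint. The two penalties would then sum to at least $\Lambda/4>2(\theta+1)$ at every site, which is impossible.

Off its line, each of the two objects has value at least $K^{m+1-i}$. So each line has $\nu$-measure at least $1-(\theta+1)/K^{m+1-i}$. Two lines share at most one site, so there is a site $z$ with
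\[
\nu(z)\ge1-2(\theta+1)/K^{m+1-i}.
\]
Take a rectangle $R$ of the cover that contains $e(z)$. Let $f=f_{R,i+1,\zeta}\in Q_0$, where $\zeta\in(-W,W)$ is chosen so that the line passes through $z$. Then $f(z)\le i+2$. At every site, $f\le i+1+K^{m-i}(4W^2+\Lambda^{|Z|})$. By the choice of $K$, we get $\Ex_\nu f\le i+3$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\tau(E,\Rect)>g\tau_0$, then with probability at least $0.99$ more than $gW\tau_0/2$ objects are needed to serve all sites.
\end{lemma}

\begin{proof}
Objects from the same triple serve the same sites. Fix a set $S$ of at most $gW\tau_0/2$ triples. For each $\lambda$, the line of a triple passes through at most one site $(\lambda,\xi)$. So at least $qW/2$ sites lie on the lines of at most $g\tau_0$ triples of $S$.

At such a site, the rectangles of these triples miss some point of $E$. The site is therefore unserved with probability at least $1/|E|$, independently of the other sites. Hence $S$ serves all sites with probability at most
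\[
\exp\bigl(-qW/(2|E|)\bigr)=\exp(-3Wm|\Rect|).
\]
There are at most $2^{2Wm|\Rect|}$ choices of $S$, and a union bound completes the proof.
\end{proof}

\mpar{Choosing the parameters}
Apply Lemma~\ref{lem:real} to obtain $P\subset\R^{12}_{\ge0}$. Put $\epsilon=7\epsilon_0$ and $r=5XWm\tau_0$. By Lemmas~\ref{lem:gap}, \ref{lem:yes} and~\ref{lem:no}:
\begin{itemize}
\item if the formula is satisfiable, then $s(\epsilon)\le r$;
\item otherwise, with probability at least $0.98$, every set of at most $\frac{g}{10m}\,r$ points has regret ratio at least $\frac{2}{21}(m-2)\epsilon$.
\end{itemize}

Take $g=\lceil\log_2n_0\rceil$. For $m\le g$ and large $n_0$, the number of points and the bit lengths are polynomial in $|Z|$. Thus there is an absolute constant $C\ge1$ with
\[
|P|\le n^*:=2^{Cg\log g}=n_0^{O(\log\log n_0)},\qquad\text{and so}\qquad \frac{\log n^*}{\log\log n^*}\le Cg .
\]
Suppose that $\alpha\beta\le c\log n/\log\log n$, where $c=1/(240C)$. Evaluate $\alpha$ and $\beta$ at $n^*$, and set $m=11\lceil\alpha\rceil+2\le24\alpha$. Then $\beta\le g/(10m)$, so in particular $m\le g$. Also $\alpha<\frac2{21}(m-2)$.

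An $(\alpha,\beta)$-approximation therefore returns a set of size at most $\beta r$ and regret ratio at most $\alpha\epsilon$ in the first case, while no such set exists in the second. Regret ratios can be computed in polynomial time~\cite{AKSS}, so the two cases can be told apart. This proves our main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all fixed $k\ge2$ and $d\ge12$. Unless $\NP\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$, the RMS problem in $\R^d$ has no $(\alpha,\beta)$-approximation with $\alpha\beta\le c\log n/\log\log n$ for all large $n$.
\end{theorem}

The reduction outputs both $r$ and $\epsilon$. So the theorem also rules out min-error algorithms that return $\beta r$ points with regret ratio at most $\alpha\,\ell(r)$.

\section{Regret Approximation using Gaps}

We now show that the trade-off of Theorem~\ref{thm:main} can nearly be attained. Let $0<\epsilon\le1$; the case $\epsilon=0$ was treated after Theorem~\ref{thm:zero}. In this section $k$ may be part of the input, and all constants depend only on $d$.

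For a preference $u$ with $\omega_k(u)>0$, define the \emph{depth} of a point $p$ as
\[
\sigma_u(p)=\frac1\epsilon\Bigl(1-\frac{\langle u,p\rangle}{\omega_k(u)}\Bigr).
\]
At most $k-1$ points have negative depth. We have $\ell_k(Q)\le\alpha\epsilon$ if and only if $Q$ meets every set $\{p:\sigma_u(p)\le\alpha\}$. These sets are cut out by halfspaces, and there are polynomially many of them~\cite{AKSS}. They can be listed by traversing the arrangement of the hyperplanes $\langle u,p\rangle=\langle u,p'\rangle$ and $\langle u,p\rangle=(1-\alpha\epsilon)\langle u,p'\rangle$ in the nonnegative orthant. Let $\mathcal N$ contain one preference for each of these sets.

Let $\mu:P\to\R_{\ge0}$ be an optimal solution of the linear program
\begin{equation}\label{eq:LP}
\min\ \mu(P)\qquad\text{subject to}\qquad \mu\{p:\langle u,p\rangle\ge(1-\epsilon)\omega_k(u)\}\ge1\quad\text{for all } u\ge0 .
\end{equation}
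Its value $r^*$ satisfies $1\le r^*\le s(\epsilon)$. For any $w>0$, one can compute deterministically, in polynomial time, a \emph{$w$-net}: a subset of $P$ that meets every halfspace of mass at least $w$. It has size $O(\frac{r^*}{w}\log\frac{2r^*}{w})$ if $w\le r^*$~\cite{HW,BCM}, and is empty otherwise.

The idea is as follows. If a preference has mass $\Omega(m)$ within depth $m$, then a net that is $m$ times smaller than usual serves it. If not, some short range of depths is almost empty. We show that such a gap forces a constant amount of mass to be interchangeable, so that one point can replace all of it.

\subsection{The Algorithm}

Put $D_0=d+1$, and define
\[
C=(1+2D_0^2)(2D_0)^{D_0},\qquad C_1=2D_0^2C,\qquad \eta=\frac{1}{4k\bigl((d+2)^2+(2C)^{D_0}\bigr)} .
\]
If $\alpha<4C_1$, we return a $1$-net. It has regret ratio at most $\epsilon$ and size $O(r^*\log2r^*)$. Otherwise let $m=4\lfloor\alpha/(4C_1)\rfloor$, so that $m=\Theta(\alpha)$ and $C_1m\le\alpha$.

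A point is \emph{heavy} if $\mu(p)\ge\eta$. A preference $u\in\mathcal N$ is \emph{open} if no heavy point has $\sigma_u(p)\le m$. We say that $z_0$ \emph{replaces} $z$ if every open $v$ with $\sigma_v(z)\le m$ has $\sigma_v(z_0)\le C_1m$.

\begin{lemma}\label{lem:key}
Let $u$ be open, and suppose that $\mu\{p:\sigma_u(p)\le m\}<m/16$. Then there is a set $G'\subseteq\{p:\sigma_u(p)\le m\}$ with $\mu(G')\ge1/2$, and a point $z_0\in P$ that replaces every point of $G'$.
\end{lemma}

\medskip
\noindent\textbf{Algorithm} \textsc{RMS-Gap}
\begin{enumerate}
\item Solve~\eqref{eq:LP}. Let $Q$ consist of the heavy points and an $(m/16)$-net.
\item Set $Y:=P$.
\item While some $z_0\in P$ replaces a subset of $Y$ of mass at least $1/2$, add $z_0$ to $Q$ and delete that subset from $Y$.
\item Return $Q$.
\end{enumerate}

\mpar{Analysis}
The algorithm runs in polynomial time. There are at most $r^*/\eta=O(kr^*)$ heavy points. The net has size $O(r^*\log(2r^*)/\alpha)$, and Step~3 adds at most $2r^*$ points.

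Let $u\in\mathcal N$. If $u$ is not open, a heavy point has depth at most $m$. If the points of depth at most $m$ have mass at least $m/16$, the net contains one of them. Otherwise Lemma~\ref{lem:key} applies. Since the loop has ended, some $z\in G'$ was deleted from $Y$. The point of $Q$ that replaces $z$ has depth at most $C_1m\le\alpha$ for $u$. Hence $\ell_k(Q)\le\alpha\epsilon$.

\subsection{Proof of Lemma~\ref{lem:key}}

View depth functions as vectors in $\R^P$. Let $\mathcal S$ be the convex hull of $0$ and the functions $\sigma_v$ with $v$ open. These functions are affine in $p$, so the span of $\mathcal S$ has dimension $D\le d+1$. If $D=0$, we can take $G'=P$ and any $z_0$. Assume that $D\ge1$.

\mpar{Two properties of $\mathcal S$}
For open $v$, the function $\sigma_v$ is negative on fewer than $k$ points, and none of them is heavy. By Carath\'eodory's theorem, it follows that
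\begin{equation}\label{eq:neg}
\mu\{p:\sigma(p)<0\}\le(d+2)k\eta\qquad\text{for all }\sigma\in\mathcal S .
\end{equation}
Next, let $\sigma\in\mathcal S$ and $T\ge0$. We claim that
\begin{equation}\label{eq:spread}
\text{if $\sigma_u+\sigma\le T$ at $k$ points, then }\ \mu\{p:\sigma_u(p)+\sigma(p)\le T+2\}\ge1 .
\end{equation}
Write $\sigma=\sum_j\gamma_j\sigma_{v_j}$, with $\gamma_j\ge0$ and $\gamma=\sum_j\gamma_j\le1$. Scale $u$ and each $v_j$ so that $\omega_k$ equals $1$, and put $v=u+\sum_j\gamma_jv_j$. Then
\[
\sigma_u(p)+\sigma(p)=\bigl(1+\gamma-\langle v,p\rangle\bigr)/\epsilon .
\]
The hypothesis gives $\omega_k(v)\ge1+\gamma-T\epsilon$, and hence $(1-\epsilon)\omega_k(v)\ge1+\gamma-(T+2)\epsilon$. The constraint of~\eqref{eq:LP} for $v$ now gives~\eqref{eq:spread}.

\mpar{A basis of maximum volume}
By the hypothesis of the lemma, there is a $t\in\{0,4,\dots,m-4\}$ with
\begin{equation}\label{eq:gap}
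\mu\{p:t<\sigma_u(p)\le t+4\}<1/4 .
\end{equation}
Let $A=\{p:\sigma_u(p)\le t\}$, and note that $|A|\ge k$. For $p\in A$ put $H_p=t+2-\sigma_u(p)\ge2$.

Call $(\sigma_1,\dots,\sigma_D)\in\mathcal S^D$ \emph{admissible} if at least $k$ points $p\in A$ satisfy $\sigma_i(p)\le H_p$ for all $i$. The admissible tuples form a compact set. This set contains a basis of the span, since any basis in $\mathcal S$ becomes admissible when it is scaled down. Choose an admissible tuple whose determinant has the largest absolute value. Let $\|\sigma\|$ be the largest absolute value of a coordinate of $\sigma$ in this basis.

Apply~\eqref{eq:spread} to $\bar\sigma=\frac1D\sum_i\sigma_i$, with $T=t+2$. The points with $\sigma_u+\bar\sigma\le t+4$ have mass at least $1$. Discard those at which one of $\sigma_u,\sigma_1,\dots,\sigma_D$ is negative. The remaining points have $\sigma_u\le t+4$. Discard also those with $\sigma_u>t$. By~\eqref{eq:neg} and~\eqref{eq:gap}, we are left with a set $G\subseteq A$ such that
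\[
\mu(G)\ge\tfrac34-(d+2)^2k\eta .
\]
Every $z\in G$ has $H_z\le m$ and $\bar\sigma(z)\le H_z+2\le2H_z$. Therefore
\begin{equation}\label{eq:norm}
0\le\sigma_i(z)\le2DH_z\ \text{ for all } i,\qquad |\sigma(z)|\le2D^2H_z\|\sigma\|\ \text{ for all $\sigma$ in the span.}
\end{equation}

\mpar{Few points are loose}
Call $z\in G$ \emph{loose} if some $\sigma^z\in\mathcal S$ has $\sigma^z(z)\le H_z$ and $\|\sigma^z\|>C$. After scaling $\sigma^z$ down, we may assume that $\|\sigma^z\|=C$. Cover the cube $\|\sigma\|\le C$ by $(2C)^D$ unit cubes.

Suppose that the functions $\sigma^z$ of $k$ loose points lie in the same unit cube, and let $\sigma^*$ be one of them. By~\eqref{eq:norm}, each of these $k$ points has $\sigma^*(z)\le(1+2D^2)H_z$. Choose $j$ such that the $j$-th coordinate of $\sigma^*$ is $\pm C$. Replace $\sigma_j$ by $\sigma^*/(1+2D^2)$, and every other $\sigma_i$ by $\sigma_i/(2D)$. The $k$ points show that the new tuple is admissible. The absolute value of the determinant has been multiplied by
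\[
\frac{C}{(1+2D^2)(2D)^{D-1}}\ge2 ,
\]
a contradiction.

Thus there are fewer than $k(2C)^D$ loose points. None of them is heavy, because $u$ is open. Let $G'$ be the set of points of $G$ that are not loose. By the choice of $\eta$, we have $\mu(G')\ge1/2$.

\mpar{The replacement}
Let $z_0\in G'$ minimize $H_{z_0}$. Take any $z\in G'$ and any open $v$ with $\sigma_v(z)\le m$. The function $(H_z/m)\sigma_v$ lies in $\mathcal S$, and its value at $z$ is at most $H_z$. Since $z$ is not loose, $\|\sigma_v\|\le Cm/H_z$. By~\eqref{eq:norm},
\[
\sigma_v(z_0)\le2D^2H_{z_0}\cdot Cm/H_z\le C_1m .
\]
So $z_0$ replaces $z$, and Lemma~\ref{lem:key} is proved. Together with the analysis above, this gives the following.

\begin{theorem}\label{thm:alg}
Fix $d$. Given $P\subset\R^d_{\ge0}$, $k\ge1$, $\epsilon\in[0,1]$ and $\alpha\ge1$, one can compute in deterministic polynomial time a set $Q\subseteq P$ with
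\[
\ell_k(Q)\le\alpha\epsilon\qquad\text{and}\qquad |Q|=O\Bigl(k+\frac{\log(2s(\epsilon))}{\alpha}\Bigr)\cdot s(\epsilon).
\]
For $\epsilon>0$, the bound holds with the value of~\eqref{eq:LP} in place of $s(\epsilon)$.
\end{theorem}

\mpar{Min-error RMS}
Given $r$, first run the $k$-approximation for $\epsilon=0$, and stop if it returns at most $kr$ points. Otherwise $\ell(r)$ is a positive rational of polynomial bit length~\cite{AKSS}. Trying the values $\epsilon=2^{-i}$ in turn, we find in polynomial time an $\epsilon\le2\ell(r)$ for which~\eqref{eq:LP} has value at most $r$. Theorem~\ref{thm:alg} then gives the following.

\begin{theorem}
Fix $d$. Given $P$, $k$, $r$ and $\alpha\ge1$, one can compute in polynomial time a set of $O(kr+r\log(2r)/\alpha)$ points with regret ratio at most $2\alpha\,\ell(r)$.
\end{theorem}

\section{Related Work}

Regret minimizing sets were introduced by Nanongkai et al.~\cite{NSLLX} for $k=1$, and by Chester et al.~\cite{CTVW} for general $k$. The work closest to ours is that of Agarwal et al.~\cite{AKSS} and Cao et al.~\cite{Cao}. Kumar and Sintos~\cite{KS} gave a faster hitting-set algorithm. Asudeh et al.~\cite{RRR} studied the case $\epsilon=0$ under the name rank-regret, and obtained a logarithmic size factor.

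Hitting a given list of halfspaces is APX-hard in $\R^4$~\cite{CG}. Elbassioni, Gajjala and Ray~\cite{EGR} recently ruled out every constant factor in $\R^6$, also starting from a construction of Pach and Tardos. In that problem the halfspaces can be chosen freely and cannot be enlarged. In RMS they are determined by the points, and a bicriteria algorithm may enlarge all of them.

Several of our ingredients come from earlier work. The rectangles are those of~\cite{PT}, and similar hybrid strings appear in the multilayered PCP of~\cite{DGKR}. Decoding a labeling from short lists follows Lund and Yannakakis~\cite{LY}. Hardness of set cover when two sets share at most one element was proved, without geometric restrictions, by Kumar, Arya and Ramesh~\cite{KAR}. Chuzhoy et al.~\cite{Chu} stacked covering instances in layers to obtain a gap in distance for asymmetric $k$-center. Rounding~\eqref{eq:LP} with a net is the method of Even, Rawitz and Shahar~\cite{ERS}. Step~3 of our algorithm is related to the center-capturing step of Panigrahy and Vishwanathan~\cite{PV}. Bases of maximum determinant are a classical tool, known in algorithms as barycentric spanners~\cite{AK}.

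\section{Conclusion}

For fixed $k\ge2$ and $d\ge12$, and under the stated complexity assumptions, the best size factor at error factor $\alpha$ lies between $\Omega(k+\log n/(\alpha\log\log n))$ and $O(k+(\log n)/\alpha)$.

Some questions remain open. We have not removed the factor $\log\log n$, which enters only through Lemma~\ref{lem:gap}. The reduction behind Theorem~\ref{thm:main} is randomized and slightly superpolynomial, and it would be good to have $\NP$-hardness. Our lower bounds do not cover $k=1$, and we have not determined the least dimension in which they hold. Finally, the constants in Theorem~\ref{thm:alg} grow quickly with $d$, and we have not evaluated the algorithm experimentally.

\end{document}
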